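\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\con}{\operatorname{Con}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\taut}{\operatorname{Taut}}
\newcommand{\sel}{\operatorname{Sel}}
\newcommand{\look}{\operatorname{Look}}
\newcommand{\all}{\operatorname{All}}
\newcommand{\sat}{\operatorname{Sat}}
\newcommand{\run}{\operatorname{Run}}
\newcommand{\prop}{\operatorname{PropRfn}}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\ea}{\mathbf{EA}}
\newcommand{\ct}{\mathbf{CT}}
\newcommand{\ctp}{\mathbf{CT}_{\mathrm{prop}}}
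\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\feps}{F_{\varepsilon_0}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\num}[1]{\overline{#1}}

\title{The limits of slow reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slow reflection principles are obtained by restricting the proofs that are asserted to be sound. We study the two extreme restrictions. Our main result concerns the most severe one: Over elementary arithmetic with a compositional truth predicate, the statement ``all propositional tautologies are true'' is equivalent to $\Delta_0$-induction for truth. It therefore yields full reflection over Peano Arithmetic ($\pa$), and in particular $\con(\pa)$. This answers a question of Cie\'sli\'nski from 2010. At the other extreme we consider consistency statements that are slowed down by a polynomial amount only. We use them to show that Pudl\'ak's conjecture on finite consistency statements fails relative to a random oracle. Without an oracle it fails under a hardness hypothesis, which we do not prove.
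\end{abstract}

\maketitle

Anton Freund \cite{freund17} has shown that uniform reflection over Peano Arithmetic can be weakened considerably without becoming trivial. Following Sy-David Friedman, Michael Rathjen and Andreas Weiermann \cite{frw13}, he admits a proof in the fragment $\isigma_{x+1}$ only after the value $\feps(x)$ of a fast-growing function has been computed. This leads to the slow provability predicate
\begin{equation*}
 \pr^\diamond_\pa(\varphi)\,\leftrightarrow\,\exists_x(\feps(x)\!\downarrow\land\,\pr_{\isigma_{x+1}}(\varphi)).
\end{equation*}
Uniform reflection for this predicate is unprovable in $\pa$, but it adds no consistency strength. It takes $\varepsilon_0$ iterations of slow consistency to reach $\con(\pa)$, as shown in \cite{freund17} and independently by Henk and Pakhomov \cite{henk-pakhomov}. These results are exceptions to a common experience, namely that natural soundness statements are either conservative over $\pa$ or imply its consistency. We ask how far the exception extends. The class of proofs can be restricted very much or very little, and each extreme leads to a published problem.

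The first problem concerns global reflection, which uses a truth predicate $T$ to express soundness by a single sentence. Let $\ct^-[\pa]$ extend $\pa$ by Tarski's compositional axioms, without any induction for formulas that contain $T$. This theory is conservative over $\pa$, even if we add that all axioms of $\pa$ are true \cite{kkl81,enayat-visser15}. Slow provability does not yield a weak global principle: Cie\'sli\'nski \cite{cieslinski10mind} has shown that the truth of all theorems of first-order logic already implies the truth of all theorems of $\pa$. So we have to go below first-order logic, and the natural candidate is propositional reflection
\begin{equation*}
 \prop:\equiv\forall_\varphi(\taut(\varphi)\rightarrow T(\varphi)).
\end{equation*}
Here $\taut(\varphi)$ says that the sentence $\varphi$ is a propositional tautology. In \cite{cieslinski10jpl} Cie\'sli\'nski proves that closure of truth under propositional \emph{derivations}, with any finite number of premises, is equivalent to the theory
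\begin{equation*}
 \ct_0:=\ct^-[\pa]+\text{``induction for $\Delta_0$-formulas that may contain $T$''}.
\end{equation*}
He asks whether $\ct^-[\pa]+\prop$ is conservative over $\pa$. The closest result that we know of is due to Wcis\l o \cite{wcislo24}: One obtains $\ct_0$ if one assumes, in addition to $\prop$, that $T$ agrees with arithmetical truth on all quantifier-free sentences, including the non-standard ones. We show that no additional assumption is needed, and that $\pa$ can be replaced by elementary arithmetic~$\ea$:
\begin{equation}\label{eq:main}
 \ct^-[\ea]+\prop\ \equiv\ \ct_0.
\end{equation}
In particular we have
\begin{equation}\label{eq:main-con}
 \ct^-[\ea]+\prop\vdash\con(\pa),
\end{equation}
so the answer to Cie\'sli\'nski's question is negative. It follows that global reflection cannot be slowed down at all, as long as tautologies count as theorems.

The obstacle is that $T$ need not commute with a disjunction of non-standard length. A tautology can thus be combined with a standard number of true premises only. Nevertheless we will construct, for any sentences $\varphi_0,\dots,\varphi_c$, a formula $\look(x)$ such that $\look(\num a)\leftrightarrow\varphi_a$ follows tautologically from just \emph{two} true literals. This is the new ingredient. It exploits that substituting a numeral can make different atomic formulas identical. The general strategy of manufacturing a well-behaved substitute for long disjunctions is that of \cite{wcislo24}. The step from such disjunctions to induction goes back to Enayat and Pakhomov \cite{enayat-pakhomov19}, and we use the short argument of Cie\'sli\'nski, \L e\l yk and Wcis\l o~\cite{clw23}.

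The second problem concerns the length of proofs. Write $\con(\mathbf S)\res n$ for the statement that $\mathbf S$ has no proof of a contradiction with at most $n$ symbols. Pudl\'ak \cite{pudlak86,pudlak17} conjectures that no consistent arithmetical theory $\mathbf S$, with a polynomial time set of axioms, has proofs of
\begin{equation}\label{eq:pudlak}
 \con(\mathbf S+\con(\mathbf S))\res n
\end{equation}
that are polynomial in $n$. Khaniki \cite{khaniki24} has related the conjecture to jump operators in proof complexity; see \cite{egidy26,monroe26} for recent work. Freund and Pakhomov \cite{freund-pakhomov20} have shown that $\pa$ does have polynomial proofs if the inner consistency statement is replaced by slow consistency. An earlier result of Hrube\v s \cite[Theorem~3.7]{pudlak17} uses a Rosser-style sentence. We keep the usual consistency statement in (\ref{eq:pudlak}) and put a slow one into $\mathbf S$. The role of $\feps$ is taken by a \emph{feasible clock}, which is a non-halting computation whose progress cannot be certified much faster than by running it. We prove the following:
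\begin{equation}\label{eq:second}
 \parbox{10.5cm}{If there is a feasible clock, then some true and finitely axiomatized theory $\mathbf S\supseteq\isigma_1$ has polynomial proofs of (\ref{eq:pudlak}).}
\end{equation}
We also show that feasible clocks exist relative to almost every oracle. This falls short of an outright refutation, because we cannot construct a feasible clock without an oracle. It also says nothing about the particular case $\mathbf S=\pa$. Claims (\ref{eq:main}) and (\ref{eq:main-con}) are unconditional and do not depend on this part of the paper.

\section{Selecting a Sentence by a Tautology}\label{sect:select}

The language of arithmetic has the symbols $0,S,+,\cdot$ and $=$. Formulas are built with $\neg,\lor$ and $\exists$, while the other connectives and the order relation are abbreviations. The bracketing of long conjunctions and disjunctions will not matter. In this section and the next, $\num n$ is the numeral $S\cdots S0$, and $S^jt$ results from the term $t$ by $j$ applications of $S$. Note that
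\begin{equation}\label{eq:same-term}
 \text{$S^j\num a$ and $\num{a+j}$ are the same term}.
\end{equation}
Syntax is arithmetized in $\ea=\mathbf{I\Delta}_0+\exp$ as usual (see \cite{hajek-pudlak93}), and we identify expressions with their codes. The theory $\ct^-[\ea]$ adds a predicate $T$ and the following axioms, each of which is a single universally quantified sentence:
\begin{enumerate}[label=(T\arabic*),start=0]
\item If $T(\varphi)$ holds then $\varphi$ is an arithmetical sentence.
\item For closed terms $s,t$ we have $T(s=t)$ if and only if $s$ and $t$ have the same value.
\item For sentences $\varphi$ we have $T(\neg\varphi)\leftrightarrow\neg T(\varphi)$.
\item For sentences $\varphi,\psi$ we have $T(\varphi\lor\psi)\leftrightarrow T(\varphi)\lor T(\psi)$.
\item For sentences $\exists_v\varphi(v)$ we have $T(\exists_v\varphi(v))\leftrightarrow\exists_a T(\varphi(\num a))$.
\end{enumerate}
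Some authors add that truth is invariant under the exchange of closed terms with the same value. We do not need this axiom. By induction in the meta-theory one obtains the Tarski biconditionals $\forall_{\vec a}(T(\varphi(\num{a_1},\dots,\num{a_k}))\leftrightarrow\varphi(\vec a))$ for each standard formula $\varphi$. Likewise, $T$ commutes with each standard combination of connectives and quantifiers, even if the formulas that are combined are non-standard. We will use both facts without further comment.

A sentence is \emph{prime} if it is atomic or begins with a quantifier. Each sentence $\varphi$ is built from prime sentences by $\neg$ and $\lor$, in a unique way. The formula $\taut(\varphi)$ expresses that $\varphi$ is evaluated as true under every assignment of truth values to these prime sentences. This is an elementary property. By the method of truth tables, $\ea$ shows that it is equivalent to provability in propositional logic. We abbreviate
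\begin{equation*}
 \ctp:=\ct^-[\ea]+\prop.
\end{equation*}
A theory in parentheses after the name of a result indicates where the result is proved. Our construction rests on the following observation about periodic words.

\begin{lemma}[$\ea$]\label{lem:windows}
Given $c$, put $\ell=c+c!$ and consider a sequence $u_0,\dots,u_{c+\ell}$ of truth values with $u_c\neq u_\ell$. Then the windows $\langle u_i,u_{i+1},\dots,u_{i+\ell}\rangle$ for $i\leq c$ are pairwise distinct.
\end{lemma}
\begin{proof}
Assume that the windows at $i<k\leq c$ coincide, and put $p=k-i$. Then we have $u_m=u_{m+p}$ whenever $i\leq m\leq i+\ell$, and in particular whenever $c\leq m\leq\ell$. In view of $1\leq p\leq c$ the number $p$ divides $c!$. By bounded induction we get $u_c=u_{c+qp}$ for all $q\leq c!/p$. This yields $u_c=u_\ell$, against the assumption.
\end{proof}

The point is that only two entries of the sequence have to be known. We now let a formula compare the window at a variable $x$ with the windows at $0,\dots,c$.

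\begin{definition}\label{def:look}
Given $c$, put $\ell=c+c!$ and write $\theta(y)$ for the atomic formula $y=\num c$. For $i\leq c$ we set
\begin{equation*}
 \sel_i(x):\equiv\bigwedge_{j\leq\ell}\left(\theta(S^jx)\leftrightarrow\theta(\num{i+j})\right).
\end{equation*}
If $\vec\varphi=\langle\varphi_0,\dots,\varphi_c\rangle$ is a sequence of formulas in which $x$ is not free, then we set
\begin{equation*}
 \look_{\vec\varphi}(x):\equiv\bigvee_{i\leq c}\left(\sel_i(x)\land\varphi_i\right).
\end{equation*}
\end{definition}

Each $\varphi_i$ is used only once. So the length of $\look_{\vec\varphi}$ exceeds the total length of $\vec\varphi$ by $O((c+1)\cdot\ell^2)$, and the construction is available in $\ea$.

\begin{lemma}[$\ea$]\label{lem:tautology}
In the situation of Definition \ref{def:look}, assume that $\vec\varphi$ consists of sentences. For each $a\leq c$ the sentence
\begin{equation}\label{eq:tautology}
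 \theta(\num c)\land\neg\theta(\num\ell)\rightarrow(\look_{\vec\varphi}(\num a)\leftrightarrow\varphi_a)
\end{equation}
is a propositional tautology.
\end{lemma}
\begin{proof}
Consider an assignment of truth values that satisfies the antecedent. For $m\leq c+\ell$ let $u_m$ be the value assigned to the prime sentence $\theta(\num m)$. Then we have $u_c\neq u_\ell$. By (\ref{eq:same-term}) the sentence $\sel_i(\num a)$ is literally equal to
\begin{equation*}
 \bigwedge_{j\leq\ell}\left(\theta(\num{a+j})\leftrightarrow\theta(\num{i+j})\right).
\end{equation*}
It is thus satisfied if and only if the windows at $a$ and $i$ coincide. By Lemma \ref{lem:windows} this happens precisely for $i=a$. Hence $\look_{\vec\varphi}(\num a)$ and $\varphi_a$ receive the same value.
\end{proof}

The last proof reasons about long conjunctions and disjunctions, but it does so for coded assignments, where induction is available. The truth predicate only has to deal with the outer connectives of (\ref{eq:tautology}):

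\begin{proposition}[$\ctp$]\label{prop:look}
For any sequence $\vec\varphi=\langle\varphi_0,\dots,\varphi_c\rangle$ of sentences and any $a\leq c$ we have
\begin{equation*}
 T(\look_{\vec\varphi}(\num a))\leftrightarrow T(\varphi_a).
\end{equation*}
\end{proposition}
\begin{proof}
The sentence (\ref{eq:tautology}) is true, by Lemma \ref{lem:tautology} and $\prop$. As $\ell\neq c$, axiom (T1) yields $T(\theta(\num c))$ and $\neg T(\theta(\num\ell))$. The claim follows by a fixed number of applications of (T2) and (T3).
\end{proof}

We can now use a quantifier in the place of a long conjunction. Put
\begin{equation*}
 \all(\varphi_0,\dots,\varphi_c):\equiv\forall_x(x\leq\num c\rightarrow\look_{\vec\varphi}(x)).
\end{equation*}

\begin{corollary}[$\ctp$]\label{cor:all}
For any sequence $\langle\varphi_0,\dots,\varphi_c\rangle$ of sentences we have
\begin{equation*}
 T(\all(\varphi_0,\dots,\varphi_c))\leftrightarrow\forall_{a\leq c}\,T(\varphi_a).
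\end{equation*}
\end{corollary}
\begin{proof}
By the compositional axioms the left side amounts to $\forall_{a\leq c}\,T(\look_{\vec\varphi}(\num a))$. Now apply Proposition \ref{prop:look}.
\end{proof}

\section{From Propositional Reflection to Full Reflection}\label{sect:reflection}

The following argument is due to \cite{clw23}, where it is carried out for ordinary disjunctions that are assumed to be correct. We repeat it for the sentences $\all(\dots)$.

\begin{proposition}[$\ctp$; cf.\ \cite{clw23}]\label{prop:sequence-induction}
Let $\langle\varphi_0,\dots,\varphi_c\rangle$ be a sequence of sentences. If we have $T(\varphi_0)$, and $T(\varphi_j)\rightarrow T(\varphi_{j+1})$ for all $j<c$, then we have $T(\varphi_c)$.
\end{proposition}
\begin{proof}
Define sentences $\psi_0,\dots,\psi_c$ by
\begin{equation*}
 \psi_0:\equiv\varphi_0,\qquad\psi_{j+1}:\equiv\all(\psi_0,\dots,\psi_j)\rightarrow\varphi_{j+1}.
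\end{equation*}
If $s_j$ is the total length of $\psi_0,\dots,\psi_j$, then we have $s_{j+1}\leq 2s_j+b$ for a bound $b$ that is elementary in the given sequence. So the recursion has an elementary bound and can be performed in $\ea$. For every $j\leq c$ we have
\begin{equation}\label{eq:yablo}
 \forall_{i\leq j}\,T(\psi_i)\rightarrow T(\varphi_j).
\end{equation}
Indeed, this is trivial for $j=0$. For $j>0$ the assumption makes both $\psi_j$ and its antecedent true, the latter by Corollary \ref{cor:all}.

We claim that all $\psi_j$ are true. For $\psi_0$ this is given. Assume that $\psi_{j+1}$ is not true, for an arbitrary $j<c$. Then $\all(\psi_0,\dots,\psi_j)$ is true and $\varphi_{j+1}$ is not. By Corollary~\ref{cor:all} and (\ref{eq:yablo}) we get $T(\varphi_j)$, and hence $T(\varphi_{j+1})$ by assumption. This is a contradiction. Note that $j$ was not required to be minimal, so that no induction has been used. Now $T(\varphi_c)$ follows from (\ref{eq:yablo}) with $j=c$.
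\end{proof}

\begin{corollary}[$\ctp$]\label{cor:internal-induction}
For any formula $\varphi(v)$ with no further free variables we have
\begin{equation*}
 T(\varphi(\num 0))\land\forall_a(T(\varphi(\num a))\rightarrow T(\varphi(\num{a+1})))\rightarrow\forall_c\,T(\varphi(\num c)).
\end{equation*}
\end{corollary}
\begin{proof}
Apply the proposition to the sequence $\langle\varphi(\num 0),\dots,\varphi(\num c)\rangle$.
\end{proof}

The formula $\varphi$ may be non-standard, and it may contain numerals for parameters. We can now establish claim (\ref{eq:main}) from the introduction.

\begin{theorem}\label{thm:main}
The theories $\ct^-[\ea]+\prop$ and $\ct^-[\pa]+\prop$ and $\ct_0$ have the same theorems.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:internal-induction} and the Tarski biconditionals, $\ctp$ proves each induction axiom of $\pa$. So the first two theories coincide.

To derive $\Delta_0$-induction for truth, write $x\in y$ for a $\Delta_0$-formula which says that the $x$-th binary digit of $y$ is one. Working in $\ctp$ we first show
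\begin{equation}\label{eq:coded}
 \forall_c\exists_y\forall_{a\leq c}(a\in y\leftrightarrow T(a)).
\end{equation}
Given $c$, let $\varphi_a$ for $a\leq c$ be the sentence with code $a$ if there is one, and $0=S0$ otherwise. Proposition \ref{prop:look} and (T0) yield $T(\look_{\vec\varphi}(\num a))\leftrightarrow T(a)$. For $i\leq c+1$ consider the sentence
\begin{equation*}
 \chi_i:\equiv\exists_y\forall_x(x<\num i\rightarrow(x\in y\leftrightarrow\look_{\vec\varphi}(x))).
\end{equation*}
By the compositional axioms $T(\chi_i)$ is equivalent to $\exists_y\forall_{a<i}(a\in y\leftrightarrow T(a))$. This holds for $i=0$. It is preserved from $i$ to $i+1$, since we can adjust the $i$-th digit of $y$. Proposition \ref{prop:sequence-induction} gives $T(\chi_{c+1})$, as required for (\ref{eq:coded}).

Now consider induction up to $b$ for a $\Delta_0$-formula $\delta(z,\vec p)$ that may contain $T$. For $z\leq b$ and given parameters $\vec p$, the arguments of $T$ are bounded by some number $c$, which is a polynomial in $b$ and $\vec p$. Take $y$ as in (\ref{eq:coded}) and replace each subformula $T(t)$ by $t\in y$. This gives an arithmetical $\Delta_0$-formula that is equivalent to $\delta(z,\vec p)$ for $z\leq b$. Induction for it is available in $\ea$.

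It remains to recall why $\ct_0$ proves $\prop$ (cf.\ \cite{cieslinski10jpl}). Statement (\ref{eq:coded}) follows from $\Delta_0$-induction, with $2^{c+1}$ as a bound on $y$. Given a sentence $\varphi$, the restriction of $T$ to its subsentences is thus coded. In particular $T$ induces a coded assignment of truth values to the prime sentences in $\varphi$. By (T2), (T3) and induction over subsentences, $\varphi$ is true if and only if this assignment satisfies it. The latter is the case if $\varphi$ is a tautology.
\end{proof}

It is known that $\ct_0$ proves $\con(\pa)$, due to Wcis\l o and \L e\l yk \cite{wcislo-lelyk17}. Their idea is to build an inductive partial truth predicate from a non-standard formula. With Proposition \ref{prop:look} this is quickly done, so we include a direct proof of (\ref{eq:main-con}).

\begin{theorem}\label{thm:uniform}
For each arithmetical formula $\varphi(v)$ we have
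\begin{equation*}
 \ct^-[\ea]+\prop\vdash\forall_n(\pr_\pa(\varphi(\num n))\rightarrow\varphi(n)).
\end{equation*}
In particular $\ct^-[\pa]+\prop$ proves $\con(\pa)$ and is not conservative over~$\pa$.
\end{theorem}
\begin{proof}
We work in $\ctp$, which contains $\pa$. Given a $\pa$-proof of $\varphi(\num n)$, list the subformulas of its lines as $\varphi_0,\dots,\varphi_c$, such that each formula comes after its proper subformulas. We view numbers as assignments of values to the variables $v_0,v_1,\dots$, almost all values being zero. Let $\operatorname{at}(e,s)$ be a standard formula which says that the atomic formula $e$ holds under the assignment $s$. Let $\operatorname{var}(k,s,t)$ say that $s$ and $t$ agree on all variables other than $v_k$. Define formulas $\sigma_i(s)$ with the single free variable $s$ by
\begin{equation*}
 \sigma_i:\equiv\begin{cases}
 \operatorname{at}(\num{\varphi_i},s) & \text{if $\varphi_i$ is atomic},\\
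 \neg\sigma_j & \text{if $\varphi_i\equiv\neg\varphi_j$},\\
 \sigma_j\lor\sigma_k & \text{if $\varphi_i\equiv\varphi_j\lor\varphi_k$},\\
 \exists_t(\operatorname{var}(\num k,s,t)\land\exists_s(s=t\land\sigma_j)) & \text{if $\varphi_i\equiv\exists_{v_k}\varphi_j$}.
 \end{cases}
\end{equation*}
Put $\Lambda(x,s):\equiv\look_{\vec\sigma}(x)$ and $\sat(i,b):\equiv T(\Lambda(\num i,\num b))$. For each $b$ the formula $\Lambda(x,\num b)$ is the one that Definition \ref{def:look} associates with the sentences $\sigma_0(\num b),\dots,\sigma_c(\num b)$. So Proposition \ref{prop:look} gives
\begin{equation*}
 \forall_{i\leq c}\forall_b(\sat(i,b)\leftrightarrow T(\sigma_i(\num b))).
\end{equation*}
By the definition of $\sigma_i$ and the compositional axioms, it follows that $\sat$ obeys Tarski's conditions for all formulas in our list.

Furthermore, we have induction for every standard formula $\psi$ in the language of arithmetic extended by $\sat$. To see this, assume that the variables $x,s$ do not occur in $\psi$. Form $\psi^*$ by replacing each subformula $\sat(t_0,t_1)$ by $\exists_x\exists_s(x=t_0\land s=t_1\land\Lambda)$. Then $\psi(a_1,\dots,a_k)$ is equivalent to $T(\psi^*(\num{a_1},\dots,\num{a_k}))$, and Corollary \ref{cor:internal-induction} applies.

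We can thus carry out the usual soundness proof for $\sat$. The coincidence and substitution lemmas hold by induction over subformulas, and they validate the logical axioms and rules. An induction axiom for $\varphi_i$ is validated by induction for a formula that involves $\sat(i,\cdot)$. By induction over the given proof, each line is satisfied by all assignments. This holds in particular for the last line $\varphi(\num n)$. Since $\varphi$ is standard, a fixed number of Tarski's conditions yields $\varphi(n)$.
\end{proof}

To describe the exact strength of $\prop$ we use two published results. \L e\l yk \cite{lelyk23} has shown that $\ct_0$ proves the global reflection principle, i.e.\ that every sentence provable in $\pa$ is true. By this result and work of Kotlarski \cite{kotlarski86} (see also \cite{lelyk23}), the arithmetical theorems of $\ct_0$ are those of $\bigcup_n\pa_n$. Here $\pa_0$ is $\pa$, and $\pa_{n+1}$ extends $\pa$ by uniform reflection over $\pa_n$.

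\begin{corollary}\label{cor:no-slow}
Let $P(\varphi)$ be an arithmetical formula such that, for $\varphi$ ranging over sentences, we have
\begin{equation*}
 \ea\vdash\forall_\varphi(\taut(\varphi)\rightarrow P(\varphi))\qquad\text{and}\qquad\pa\vdash\forall_\varphi(P(\varphi)\rightarrow\pr_\pa(\varphi)).
\end{equation*}
Then $\ct^-[\ea]+\forall_\varphi(P(\varphi)\rightarrow T(\varphi))$ is equivalent to $\ct_0$. Its arithmetical theorems are precisely those of $\bigcup_n\pa_n$.
\end{corollary}
\begin{proof}
The theory proves $\prop$, and hence it contains $\ct_0$ by Theorem \ref{thm:main}. The converse and the last claim follow from the cited results.
\end{proof}

So we may delay the induction axioms, the remaining axioms of arithmetic and even the quantifier rules, by a function of any rate of growth. The global reflection principle remains the same.

\section{Slow Consistency with a Feasible Clock}\label{sect:feasible}

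We turn to claim (\ref{eq:second}). From now on numerals are binary, and we omit the bar. Proofs are strings over a finite alphabet, and their size is the number of symbols. We fix a finite axiomatization of $\isigma_1$. Two standard facts will be used:
\begin{enumerate}[label=(F\arabic*)]
\item True instances of a polynomial time relation, in its usual arithmetization, have $\isigma_1$-proofs that can be computed in polynomial time (see \cite{pudlak86,pudlak98}).
\item For each formula $\psi$ we have $\pa\vdash\forall_{y,z}(\psi(y,z)\rightarrow\con(\isigma_1+\psi(\dot y,\dot z)))$, since $\pa$ proves uniform reflection over $\isigma_1$ (see \cite{hajek-pudlak93}).
\end{enumerate}
For a deterministic Turing machine $e$, let $\run_e(t)$ express that $e$ has not halted after $t$ steps on the empty input. Provably in $\isigma_1$, this statement is downward closed in~$t$. If it is true, then (F1) applies to the record of the computation. This yields an $\isigma_1$-proof of $\run_e(t)$ in time polynomial in $t$. We are interested in machines for which there is no much shorter proof.

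\begin{definition}\label{def:clock}
A \emph{shortcut} of size $s$ for $\run_e(t)$ is a $\pa$-proof with at most $s$ symbols of an implication
\begin{equation*}
 \con(\mathbf U)\res n\rightarrow\run_e(t),
\end{equation*}
where $\mathbf U$ is a finite set of sentences (given by its code), we have $n\leq s$, and the antecedent is true. A \emph{feasible clock} is a machine $e$ that never halts and admits numbers $q\geq 1$ and $t_0$ such that $\run_e(t)$ has no shortcut of size $t^{1/q}$ for any $t\geq t_0$.
\end{definition}

Note that the antecedent of a shortcut is a single true $\mathbf{coNP}$-statement of small size. Freund and Pakhomov \cite{freund-pakhomov20} obtain their short proofs from an implication of the form $\forall_x(\feps(x)\!\downarrow\,\rightarrow\con(\mathbf U)\res x)$. We borrow this form, put a feasible clock in the antecedent, and adopt the implication as a self-referential axiom.

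\begin{theorem}\label{thm:pudlak}
If there is a feasible clock, then there is a true $\Pi_1$-sentence $\sigma$ such that $\mathbf S=\isigma_1+\sigma$ has proofs of $\con(\mathbf S+\con(\mathbf S))\res n$ that can be computed in time polynomial in $n$.
\end{theorem}
\begin{proof}
Let $e,q$ and $t_0$ be as in Definition \ref{def:clock}. By the fixed point theorem there is a $\Pi_1$-formula $\sigma(m,k)$ with
\begin{equation}\label{eq:fixed-point}
 \isigma_1\vdash\sigma(m,k)\leftrightarrow\forall_x\left(\run_e((x+m)^k)\rightarrow\con(\mathbf U_{m,k})\res x\right),
\end{equation}
where we abbreviate
\begin{equation*}
 \mathbf S_{m,k}:=\isigma_1+\sigma(\dot m,\dot k),\qquad\mathbf U_{m,k}:=\mathbf S_{m,k}+\con(\mathbf S_{m,k}).
\end{equation*}
Let us first show
\begin{equation}\label{eq:shortcut-lemma}
 \pa\vdash\forall_{m,k,n}\left(\neg\con(\mathbf U_{m,k})\land\con(\mathbf U_{m,k})\res n\rightarrow\run_e((n+1+m)^k)\right).
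\end{equation}
Arguing in $\pa$, assume $\con(\mathbf U_{m,k})\res n$ and $\neg\run_e((n+1+m)^k)$. Then the implication in (\ref{eq:fixed-point}) has a true conclusion for $x\leq n$ and a false antecedent for $x>n$. So $\sigma(m,k)$ holds. By (F2) we get $\con(\mathbf S_{m,k})$. A second application of (F2), to the conjunction of these two formulas, yields $\con(\mathbf U_{m,k})$. This proves (\ref{eq:shortcut-lemma}).

Now assume that $\mathbf U_{m,k}$ is inconsistent, for some numbers $1\leq k\leq m$. Let $n+1$ be the size of a shortest proof of a contradiction. Put $r=n+1+m$ and $t=r^k$. Note that $t$ has at most $r^2$ binary digits. By (F1) we can verify the given proof of a contradiction, the code of $\mathbf U_{m,k}$ and the equation $(n+1+m)^k=t$ with a number of symbols that is polynomial in $r$. We combine these verifications with an instance of the single theorem (\ref{eq:shortcut-lemma}). The result is a $\pa$-proof of
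\begin{equation*}
 \con(\mathbf U_{m,k})\res n\rightarrow\run_e(t)
\end{equation*}
with at most $r^C$ symbols, where the integer $C\geq 1$ does not depend on $m,k$ or $n$. The antecedent is true by the choice of $n$. So we have a shortcut of size $r^C=t^{C/k}$.

Fix $k=Cq$ and $m=\max\{k,t_0\}$. For these values such a shortcut cannot exist, since $t\geq m\geq t_0$. Hence $\mathbf U_{m,k}$ is consistent. By (\ref{eq:fixed-point}) the sentence $\sigma:\equiv\sigma(m,k)$ is then true. Finally, as $e$ never halts, we can compute an $\isigma_1$-proof of $\run_e((n+m)^k)$ in time polynomial in $n$. Using the axiom $\sigma$ and (\ref{eq:fixed-point}) we extend it to an $\mathbf S_{m,k}$-proof of $\con(\mathbf U_{m,k})\res n$.
\end{proof}

In other words, Pudl\'ak's conjecture implies a universal speed-up: For every machine $e$ that does not halt, for whatever reason, and for every $q$, infinitely many of the statements $\run_e(t)$ would have shortcuts of size $t^{1/q}$. We now show that this is impossible for machines with access to random bits. We need a result of Paturi, Pudl\'ak and Zane \cite{ppz99}: A conjunctive normal form in $m$ variables, with at most $s$ literals per clause, has at most $2^{m-m/s}$ isolated solutions. Here a solution is isolated if flipping any one bit destroys it.

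\begin{lemma}\label{lem:parity}
Consider $N=jm$ propositional variables, divided into $j$ groups of size~$m$. Let $\Phi$ be a conjunctive normal form with at most $s$ literals per clause. Assume that each solution of $\Phi$ has odd parity in at least one group. Then $\Phi$ has at most $j\cdot(N+1)^j\cdot 2^{N-m/s}$ solutions.
\end{lemma}
\begin{proof}
Call a solution rigid if there is a group in which no single bit can be flipped without falsifying $\Phi$. If we fix this group and all bits outside of it, then we are counting isolated solutions of a formula in $m$ variables. So there are at most $j\cdot 2^{N-m/s}$ rigid solutions. Starting from any solution, flip one bit in a group of odd parity, as long as this is possible without falsifying $\Phi$. Each step reduces the number of odd groups, and by assumption this number cannot reach zero. After less than $j$ steps we thus arrive at a rigid solution. Finally, at most $(N+1)^j$ assignments differ from a given one in less than $j$ places.
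\end{proof}

Let us say precisely how the notions of this section are relativized to an oracle $A\subseteq\mathbb N$. We add a predicate $X$ to the language and allow it in the induction axioms of $\isigma_1$ and $\pa$. A proof relative to $A$ may use the additional axioms $X(a)$ for $a\in A$ and $\neg X(a)$ for $a\notin A$. The formulas $\con(\mathbf U)$ and $\con(\mathbf U)\res x$ refer to proofs relative to $X$, and $\run_e(t)$ refers to a computation with oracle $X$. Truth means truth in $(\mathbb N,A)$. Fact (F1) remains valid, as the answers of the oracle are axioms. So does (F2): By cut elimination and a partial truth definition, $\pa$ shows that a true sentence of fixed complexity is consistent with all true literals. Hence the proof of Theorem \ref{thm:pudlak} applies relative to any oracle.

\begin{theorem}\label{thm:random}
Relative to almost every oracle $A$ there is a feasible clock. Hence some true finite extension $\mathbf S$ of $\isigma_1$ has polynomial proofs of $\con(\mathbf S+\con(\mathbf S))\res n$, all relative to $A$.
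\end{theorem}
\begin{proof}
For $j\geq 1$, let block $j$ consist of the oracle bits at the positions $\langle j,g,i\rangle$ with $g<j$ and $i<2^j$. The entry $g$ divides it into $j$ groups of size $m=2^j$. Let $e_r$ be a machine that reads the blocks $j=r,r+1,\dots$ in turn, and halts when all groups in the current block have even parity. For all large $j$, and independently of the oracle, it has halted or finished block $j$ after $4^j$ steps. The probability that all groups in block $j$ are even is $2^{-j}$. By the Borel--Cantelli lemma, almost every $A$ admits an $r$ such that $e_r$ does not halt.

Fix $r$, consider a large $j\geq r$ and put $s=\lfloor 2^{j/4}\rfloor$. We bound the probability that $\run_{e_r}(t)$ has a shortcut of size $s$ for some $t\geq 4^j$. To do so, fix the oracle outside of block $j$. Let $\pi$ be a string that is such a shortcut relative to some oracle, and let $\con(\mathbf U)\res n$ be its antecedent. Then $\pi$ is a shortcut relative to $A$ if and only if the following holds: All oracle axioms in $\pi$ are correct, and each derivation of a contradiction from $\mathbf U$ and oracle axioms, with at most $n\leq s$ symbols, uses an incorrect oracle axiom. As a condition on block $j$ this is a conjunctive normal form $\Phi_\pi$ with at most $s$ literals per clause.

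Any solution of $\Phi_\pi$ determines an oracle for which $\run_{e_r}(t)$ is true, by the soundness of $\pa$. In view of $t\geq 4^j$ some group in block $j$ must then have odd parity. So Lemma \ref{lem:parity} applies. As there are $2^{O(s)}$ strings $\pi$, the probability in question is at most
\begin{equation*}
 2^{O(s)}\cdot j\cdot(j\cdot 2^j+1)^j\cdot 2^{-m/s}\leq 2^{O(2^{j/4})-2^{3j/4}}.
\end{equation*}
These bounds are summable in $j$. We apply the Borel--Cantelli lemma once more, for each of the countably many $r$. It shows that, for almost every $A$ and each $r$, such shortcuts exist for finitely many $j$ only. For large $j$ and $4^j\leq t<4^{j+1}$ we have $t^{1/9}\leq\lfloor 2^{j/4}\rfloor$. So any machine $e_r$ that does not halt is a feasible clock, with $q=9$. The last claim follows by Theorem \ref{thm:pudlak}.
\end{proof}

Relative to a random oracle we have $\mathbf{NP}\neq\mathbf{coNP}$, by a theorem of Bennett and Gill \cite{bennett-gill81}. So the failure of the conjecture is not explained by a collapse of these classes. Whether a feasible clock exists without an oracle remains open.

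\end{document}
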